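# Short proofs of the approximation bounds for opaque sets

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $P$ be a convex polygon whose $n$ vertices are given in cyclic order. Write $p$, $D$ and $w$ for its perimeter, diameter and minimum width. A *barrier* (or *opaque set*) for $P$ is a union of countably many rectifiable curves $\gamma_i$ that meets every line meeting $P$. Its length is $\sum_i|\gamma_i|$, and it may lie anywhere in the plane. Let

$$\mathrm{OPT}_{\rm arb}\le \mathrm{OPT}_{\rm conn}\le \mathrm{OPT}_{\rm arc}$$

be the infima of the lengths of arbitrary, connected and single-arc barriers.

**Previous results.** Dumitrescu, Jiang and Pach [1] gave $O(n)$-time approximation algorithms for all three classes. I know of no later improvement or simplification. Their Theorem 1, the ratio $1.5716$ for connected barriers, is still the bound quoted in 2025 by Kiderlen and Pausinger [2].

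| Barriers | Ratio in [1] | Theorem below |
|---|---|---|
| connected | $1.5716$ | $2-\sqrt3/\pi=1.4486\ldots$ |
| single arc | $\frac{\pi+5}{\pi+2}=1.5834\ldots$ | $2-\sqrt3/\pi=1.4486\ldots$ |
| arbitrary | $\frac12+\frac{2+\sqrt2}{\pi}=1.5867\ldots$ | $1+1/\sqrt3=1.5773\ldots$ |

This note proves all three results from first principles, with better constants. The separate results of [1] on barriers confined to $P$ are not considered.

**Theorem.** *In $O(n)$ time one can compute*

**(a)** *a single-arc polygonal barrier of length at most $(2-\sqrt3/\pi)\,\mathrm{OPT}_{\rm conn}$;*

**(b)** *a barrier, made of one polygonal arc and one segment, of length at most $(1+1/\sqrt3)\,\mathrm{OPT}_{\rm arb}$.*

Part (a) covers both the connected and the single-arc problem.

**What is new.** The proof for connected barriers in [1] starts from an arc of length at most $p/2+w$. It bounds the optimum using Blaschke's inradius theorem and Eggleston's theorem on the shortest connected barrier of a disc. To reach $1.5716$, it adds a Steiner tree, a largest inscribed circle found by linear programming, the extremal property of the orthic triangle, and three cases with numerically tuned parameters.

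Here the initial arc is kept, and all of those ingredients are replaced by one inequality: every connected barrier has length at least $w+\frac{\sqrt3}{2}D$ (Lemma 2). Its proof is a short projection argument.

For arbitrary barriers the proof in [1] is already short, but it needs a minimum-perimeter enclosing rectangle and a cited bound on its perimeter. We use a circumscribed equiangular hexagon in any fixed orientation, so no optimization over directions is needed.

**Credit and related work.** Lemma 1 is classical. The arc in (a), and the idea of averaging complementary barriers, come from [1]. "Bow and arrow" barriers were known for the disc [3, 4] and are used with rectangles in [1]. The estimate for the arc in Lemma 2 resembles the standard solution of Putnam problem 1969 B4.

There are also sharp bounds in terms of width alone. A connected set whose convex hull has width $w$ has length at least $2w$ (Eggleston [5], quoted from memory), and such an arc has length at least $(2.2782\ldots)w$ [6]. Citing these would give the arc of [1] the ratios $3/2$ and $1.439$ in the respective classes, but would leave the difficulty in the citations. Neither is used here. The optional Section 5 improves on both ratios.

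## 2. Two lower bounds

**Lemma 1.** *We have $p\le\pi D$, and every barrier has length $L\ge p/2$.*

*Proof.* Let $e_\theta=(\cos\theta,\sin\theta)$, and let $W(\theta)$ be the length of the projection of $P$ onto this direction. For a curve $\gamma$ parametrized by arc length, put $V_\gamma(\theta)=\int|\gamma'(s)\cdot e_\theta|\,ds$. This is the distance travelled by the projection of $\gamma$. Since $\int_0^\pi|\cos\theta|\,d\theta=2$, we have $\int_0^\pi V_\gamma=2|\gamma|$.

As $V_{\partial P}=2W$, we obtain Cauchy's formula $\int_0^\pi W=p$. Now integrate the inequalities $W\le D$ and $W\le\sum_iV_{\gamma_i}$. The second holds because each projection of a barrier covers that of $P$. ∎

In the next proof, the length of a subset of a barrier means its one-dimensional Hausdorff measure. This measure does not increase under projection. On a curve it is at most the curve's length, with equality for a simple arc.

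**Lemma 2.** *Every connected barrier $F$ has length $L\ge w+\frac{\sqrt3}{2}D$.*

*Proof.* The two lines perpendicular to a diameter of $P$ at its endpoints meet $F$. So $F$ contains points $a,b$ with $|ab|\ge D$. Take $ab$ to be horizontal. Suppose first that $F$ contains a simple arc $\gamma$ from $a$ to $b$, as it does whenever it consists of finitely many curves.

Let $t$ be the vertical extent of $\gamma$. The arc travels at least $D$ horizontally. It travels at least $2t$ vertically, because it ends at its starting height. By Cauchy–Schwarz, $ds\ge\frac{\sqrt3}{2}|dx|+\frac12|dy|$, so

$$|\gamma|\ge\tfrac{\sqrt3}{2}D+t .$$

The projection of $F$ onto the vertical axis has length at least $w$, and that of $\gamma$ has length $t$. Hence

$$|F\setminus\gamma|\ge w-t .$$

Adding these two inequalities gives the claim.

If $F$ consists of infinitely many curves $\gamma_1,\gamma_2,\dots$, we can create the arc at arbitrarily small cost. Let $N_i$ be the open $\varepsilon2^{-i}$-neighbourhood of $\gamma_i$. Since $F$ is connected, the intersection graph of the $N_i$ is connected. Take a simple path in this graph from a curve containing $a$ to a curve containing $b$. Join consecutive curves $\gamma_i,\gamma_j$ on it by a segment shorter than $\varepsilon(2^{-i}+2^{-j})$. The enlarged barrier contains an arc from $a$ to $b$ and has length at most $L+2\varepsilon$. Apply the argument above and let $\varepsilon\to0$. ∎

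Equality holds for the three segments joining the centre of an equilateral triangle to its vertices.

## 3. One construction

Let $Q\supseteq P$ be a convex polygon whose left and right sides $AA'$ and $BB'$ are vertical and touch $P$, at points $u$ and $v$ respectively. Here $A$ and $B$ are the upper endpoints, and sides of length zero are allowed. Call the upper boundary of $Q$ from $A$ to $B$ the *roof*.

The points $u,v$ cut $\partial P$ into a lower and an upper chain. They give two simple polygonal arcs:

- the *lower bow* runs from $A$ to $u$, along the lower chain to $v$, and then to $B$;
- the *upper bow* runs from $A'$ to $u$, along the upper chain to $v$, and then to $B'$.

The total length of the two bows is

$$p+|AA'|+|BB'|. \tag{1}$$

**Lemma 3.** *Suppose the roof consists of two possibly degenerate segments $AC$ and $CB$. For any point $M$ of the segment $AB$, the lower bow together with the "arrow" $CM$ is a barrier for $P$. The symmetric statement holds for the upper bow.*

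*Proof.* Suppose a line misses both the bow and the arrow. The bow is connected, so it lies in one open half-plane of that line. This half-plane contains $A$ and $B$, hence $M$. It then contains the arrow, hence $C$, hence the roof. Every point of $P$ lies on a vertical segment between the lower bow and the roof. So the half-plane contains $P$, and the line misses $P$. ∎

If the roof is the single segment $AB$, take $C=M=A$. The bow alone is then a barrier.

## 4. Proof of the theorem

**(a)** Let $Q$ be a circumscribed rectangle with two sides of length $w$, and regard these sides as vertical. Both bows are barriers by Lemma 3. Output the shorter one, which by (1) has length at most $p/2+w$.

If $L$ is the length of any connected barrier, then Lemma 2 and the two parts of Lemma 1 give

$$\frac p2+w\;\le\;\frac p2+L-\frac{\sqrt3}{2}D\;\le\;L+\Big(1-\frac{\sqrt3}{\pi}\Big)\frac p2\;\le\;\Big(2-\frac{\sqrt3}{\pi}\Big)L .$$

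The minimum width is found in $O(n)$ time by the standard rotating calipers scan [7], which walks around the edges while advancing the farthest vertex. The two bows take $O(n)$ further time.

**(b)** Let $Q$ be the hexagon bounded by the six supporting lines of $P$ with outer normals at angles $0^\circ,60^\circ,\dots,300^\circ$. Some sides may have length zero. Let $h$ be its perimeter.

We use two facts about a triangle in which sides $x,y$ enclose an angle of $120^\circ$.

1. The third side has length $\sqrt{x^2+xy+y^2}\ge\frac{\sqrt3}{2}(x+y)$.
2. The bisector of that angle has length $\frac{xy}{x+y}\le\frac{x+y}{4}$. (If $xy=0$, it is a single point.)

Choose a point of $P$ on each side of $Q$. These six points form a polygon inscribed in $P$, of perimeter at most $p$. Applying fact 1 at the six corners of $Q$ gives $h\le 2p/\sqrt3$.

Some pair of opposite sides of $Q$ has total length $s\le h/3$. Regard this pair as vertical and apply Lemma 3 to both bows, using the bisectors at the top and bottom corners as arrows. The other four sides have total length $h-s$. By (1) and fact 2, the two barriers have total length at most

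$$p+s+\frac{h-s}{4}\le p+\frac h2 .$$

By Lemma 1, the shorter one therefore has length at most

$$\frac p2+\frac h4\;\le\;\Big(1+\frac1{\sqrt3}\Big)\frac p2\;\le\;\Big(1+\frac1{\sqrt3}\Big)\mathrm{OPT}_{\rm arb}. \tag{2}$$

The algorithm only finds six extreme vertices and adds up edge lengths, so it takes $O(n)$ time. ∎

## 5. Two optional refinements

The proof of the theorem is complete. A little more calculation improves both constants.

**The arc in (a) has ratio at most $7/5$.** Write $w=D\sin\varphi$ with $0<\varphi\le\pi/2$. The difference body $P-P$ has perimeter $2p$. It lies in the intersection of a disc of radius $D$ and a strip of width $2w$, both centred at the origin. Comparing the perimeters of these nested convex sets gives Kubota's classical inequality $2p\le4D(\varphi+\cos\varphi)$. By Lemma 2,

$$\frac{p/2+w}{L}\le\frac{\varphi+\cos\varphi+\sin\varphi}{\sin\varphi+\sqrt3/2}.$$

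It thus suffices to show that $f(\varphi)=\varphi+\cos\varphi-\frac25\sin\varphi$ is at most $7\sqrt3/10=1.2124\ldots$. We have

$$f'(\varphi)=\cos\varphi\,\Big(\tan\big(\tfrac\pi4-\tfrac\varphi2\big)-\tfrac25\Big).$$

So $f$ is largest at $\varphi_0=\frac\pi2-2\arctan\frac25$, where $\sin\varphi_0=\frac{21}{29}$ and $\cos\varphi_0=\frac{20}{29}$. Its value there is $\varphi_0+\frac25=1.2097\ldots$, as required.

**Rotating the hexagon in (b) gives ratio $1+\sqrt3/\pi=1.5513\ldots$.** If two opposite sides have total length $s$, the distance between their lines is $\frac{\sqrt3}{4}(h-s)$. Summing over the three pairs shows that the circumscribed hexagon with normals rotated by $\theta$ has perimeter

$$h(\theta)=\tfrac2{\sqrt3}\Big(W(\theta)+W\big(\theta+\tfrac\pi3\big)+W\big(\theta+\tfrac{2\pi}3\big)\Big).$$

By Cauchy's formula its mean is $2\sqrt3\,p/\pi$. For the best $\theta$, the left side of (2) is therefore at most $(1+\sqrt3/\pi)\,p/2$.

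The function $h$ has the form $\alpha\cos\theta+\beta\sin\theta$ on each of $O(n)$ intervals. These intervals are found by merging six shifted copies of the sorted list of edge normals of $P$. Hence the best $\theta$ can also be found in $O(n)$ time.

## References

1. A. Dumitrescu, M. Jiang and J. Pach, Opaque sets, *Algorithmica* 69 (2014), 315–334; arXiv:1005.2218.
2. M. Kiderlen and F. Pausinger, Explicit lower bounds for opaque sets of unit square and unit disc, arXiv:2509.08842 (2025).
3. V. Faber and J. Mycielski, The shortest curve that meets all the lines that meet a convex body, *Amer. Math. Monthly* 93 (1986), 796–801.
4. W. Thurston, Beam detectors, sci.math posting, 10 November 1986; see D. Eppstein, Building a better beam detector?, *The Geometry Junkyard*.
5. H. G. Eggleston, On the projection of a plane set of finite linear measure, *Acta Math.* 99 (1958), 53–91.
6. A. Adhikari and J. Pitman, The shortest planar arc of width 1, *Amer. Math. Monthly* 96 (1989), 309–327.
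7. G. T. Toussaint, Solving geometric problems with the rotating calipers, *Proc. IEEE MELECON*, 1983.
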